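# Arrest of Noise-Induced Coarsening via Self-Correcting Anti-periodic Regimes in Autonomous Delay Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anti-periodic regimes cancel the relative drift of domain walls in delay systems, but leave the domains exposed to wall attraction, wall diffusion and noise-induced nucleation. We prove that all three can be suppressed without external modulation. Two bistable nodes, each with two delayed feedback terms, generate their own clock, pin the walls to it and erase the errors caused by noise. The number of stored bits and the activation barrier both grow as powers of the delay, and the retention time can be made doubly exponential in the inverse noise intensity. With more feedback terms the capacity is nearly linear in the delay.

---

A front between two homogeneous states generally moves, because one of the states is favored, and a pattern made of such fronts coarsens until it disappears [1]. Systems with a long delay behave in the same way, with the time inside a round trip acting as a space variable [2,3]. A delay loop can therefore serve as a memory only if its domain walls are held in place.

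Javaloyes, Ackemann and Hurtado [4] showed that inverting the signal at each round trip cancels the drift caused by asymmetry, so that patterns survive away from the Maxwell point with no external drive. Their walls are only neutrally stable. They attract one another weakly, they wander under noise, and new pairs can nucleate. In this letter we turn this neutral mechanism into a self-correcting one, while keeping the system autonomous. The barrier protecting the pattern grows without bound with the delay, although the nodes, the gains and the number of feedback terms stay fixed.

The cancellation of the drift and the resulting metastability were also analyzed in [5,6]. Walls can be locked by an external modulation [7], or by oscillatory tails, as found for square waves in Kerr–Gires–Tournois interferometers [8,9]. Such locking is local. One therefore expects noise to cause errors at an Arrhenius rate whose barrier does not grow with the delay. Errors of this kind are seen in delay memories [10], and we prove the corresponding bound below for pinned walls.

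Growing barriers are known for the cellular automata of Toom [11] and Gács [12], for period-doubled versions of Toom's rule [13,14], and for systems that emulate it [15]. These constructions start from a given lattice of cells. An autonomous delay loop has no cells, so it must create them and protect their boundaries from the same noise. Our solution borrows Toom's erosion of minority islands, the two-dimensional reading of systems with two delays [16], and Muller's C-element [17], a gate that changes state only when its inputs agree. Related ideas appear in fault-tolerant clock distribution [18], and fronts in a bistable oscillator with two delays were studied in [19]. To our knowledge, an unbounded barrier has not previously been established for an autonomous delay memory with fixed components.

We consider two copies of the normal form used in [4], in its bistable range and with saturating feedback. The clock $\Phi$ and the data $\Psi$ obey

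$$d\Phi=\Big[g(\Phi)-\eta\sum_{i=1}^rS\big(\Phi(t-\tau-2a_i\ell)\big)+h_1\Big]dt+dB_1,\tag{1}$$

$$d\Psi=\Big[g(\Psi)-\eta\sum_{i=1}^rS\big(\Psi(t-\tau-2b_i\ell)\big)+\kappa S(\Phi)+h_2\Big]dt+dB_2.\tag{2}$$

Here $g(u)=u+\beta u^2-u^3$, where $\beta$ breaks the symmetry, and $S(u)=\max(-1,\min(1,u/\rho))$. The Brownian motions $B_{1,2}$ are independent, with variance $2Dt$. The terms $h_{1,2}(t)$ are arbitrary imperfections bounded by $\kappa/10$, and may depend on the trajectory.

The delays are set by a cell length $\ell$ and two odd integers $K$ and $L$. Let $r\ge2$, $N=KL$, $\tau=N\ell$ and $p=\lceil N^{1/(r-1)}\rceil$. We take $a_1=b_1=0$, and $a_i=p^{i-2}$, $b_i=K$ for $i\geq2$. In the simplest case, $r=2$, the only delays are $\tau$, $\tau+2\ell$ and $\tau+2K\ell$.

We assume that, for some $0<\theta<\rho$, both functions $G(u)=u\pm\beta u^2-u^3$ satisfy

$$\begin{aligned}G(u)&>-r\eta&&(u\le\rho),\\ G(\rho)&>\eta\,(r-1+\theta/\rho),\\ G(u)&>\eta\,(r-1-\theta/\rho)&&(\theta\le u\le\rho).\end{aligned}\tag{3}$$

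A node then switches when its inputs agree and keeps its state otherwise. The coupling $\kappa>0$ is any number small enough that (3) holds with a margin $3\kappa$.

These conditions are open. For $r=2$ they hold for all $|\beta|\le0.2$ with $\rho=0.6$, $\theta=0.18$ and $\eta=0.235$. The left sides are then at least $-0.460$, $0.312$ and $0.167$, and the right sides are $-0.47$, $0.3055$ and $0.1645$. For any $r$ they hold near $\beta=0$ with $\rho=1/\sqrt3$, $\theta=(1-s)\rho$, $\eta=(\rho-\rho^3)/(r-s/2)$ and small $s>0$.

A *word* is a sequence $s_m=\pm1$ with $s_{m+K}=-s_m$, such that $s_m=(-1)^m$ at every wall, that is, whenever $s_m\ne s_{m-1}$. Each domain thus has an odd number $k\le K$ of cells. Equivalently, the $K$-periodic sequence $(-1)^ms_m$ has no two adjacent entries $-1$. The number of words is therefore the $K$-th Lucas number, which amounts to about $0.69K$ bits. The delay line holds $L$ copies of the word, with alternating signs.

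We put the origin at a wall and write the word as the history $(\Phi,\Psi)=((-1)^m,s_m)$ on $[m\ell,(m+1)\ell)$, $m<0$. The overall phase of an autonomous system is free to drift. We therefore say that the word is *retained* up to time $t$ if there are offsets $\chi_m$, with $\chi_0=0$ and $|\chi_{m+1}-\chi_m|\le\ell/100$, such that $(\Phi,\Psi)$ has the signs $((-1)^m,s_m)$ on at least 90% of every cell $[m\ell+\chi_m,(m+1)\ell+\chi_m]\subset[0,t]$. Let $\mathcal P(t)$ be the probability that this fails.

Throughout, $C$ and $c$ are positive constants that depend only on $r,\beta,\eta,\rho,\theta$ and $\kappa$. Our main result is the following. *If*

$$L\ge C,\qquad \ell\ge CL(L^2+p),\qquad D\ln\tau\le c,\tag{4}$$

*then, for every word and every $t\ge1$,*

$$\mathcal P(t)\le t\,e^{-cL/D}.\tag{5}$$

*For $D=0$ every word is retained forever. The exponent has the right order: for $h_{1,2}=0$ and every word other than $s_m=(-1)^m$,*

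$$\mathcal P(\tau^2)\ge e^{-CL/D}.\tag{6}$$

*If the data loop has a single delay (all $b_i=0$), the right side of (6) can be replaced by $e^{-C/D}$.*

The barrier is thus of order $L$, whereas pinning alone gives a bounded barrier however long the cells are. Choosing $K=L^{2r-3}$ and $\ell$ of order $L^3$ gives

$$\text{bits}\asymp\tau^{\,1-4/(2r+1)},\qquad\text{barrier}\asymp\tau^{\,1/(2r+1)}.\tag{7}$$

With the largest delay allowed by (4), the system keeps $e^{c/D}$ bits for a time $\exp(e^{c/D})$, with probability tending to one as $D\to0$.

We begin the proof by separating the noise into a small part and a rare part. Set $\delta=\kappa/5$, let $B_i=0$ for $t\le0$, and define

$$\zeta_i(t)=B_i(t)-\int_{t-1}^tB_i(t')\,dt',\qquad \phi=\Phi-\zeta_1,\qquad\psi=\Psi-\zeta_2 .$$

The derivatives of $\phi$ and $\psi$ are the brackets in (1) and (2), plus $B_i(t)-B_i(t-1)$.

A *fault* is an interval $[l,l+1]$, with $l$ an integer, on which $B_1$ or $B_2$ oscillates by more than a small constant $\varepsilon$. Faults are independent, and each has probability at most $4e^{-\varepsilon^2/16D}$. To each fault we attach at most $r+2$ *defects*, namely $[l,l+3]$ and its translates by the delays. We also count $[0,3]$ as a defect.

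If $t$ lies in no defect, then $|\zeta_i|\le2\varepsilon$ on $[t-1,t]$ and at the delayed times, and the increments $B_i(t')-B_i(t'-1)$ obey the same bound for $t'\in[t-1,t]$. The cubic damping then bounds $|\phi(t)|$ and $|\psi(t)|$ by a constant, whatever happened earlier. We can therefore fix $\varepsilon<\rho/2$ so that, outside the defects, $\phi$ and $\psi$ solve the equations with $B_i=h_i=0$ up to an error of at most $\delta$.

Suppose that an interval of length $\tau^2$ starting before $t$ meets more than $L/4$ defects. Then at least $k_0=\lceil(L/4-1)/(r+2)\rceil$ faults lie within $\tau^2+3$ of one another. A union bound limits the probability of this event to

$$t\,\big(8\tau^2e^{-\varepsilon^2/16D}\big)^{k_0}\le t\,e^{-k_0\varepsilon^2/32D},$$

provided $D\ln\tau\le\varepsilon^2/96$. Hence (5) follows from a deterministic statement: *the word is retained as long as each interval of length $\tau^2$ meets at most $L/4$ defects.* Nothing is assumed about the dynamics inside a defect.

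To prove this statement we unfold the time trace into *rows*. The clock rows are $u_m(x)=(-1)^m\phi(m\ell+x)$, so that $u_{m+1}(x)=-u_m(x+\ell)$. The data rows are $(-1)^m\psi(m\ell+x)$, for the indices $m$ that are walls. The *parents* of row $m$ are the rows $m-N-2a_i$ for the clock and $m-N-2b_i$ for the data. They precede it by at least $N$ and at most $P=N+2\max(a_r,K)$. Since $P/N\to1$ as $L\to\infty$, we may assume $P\le2N$.

The clock rows form one *family*, and the data rows form one family for each wall index modulo $K$. A row and its parents belong to the same family, and we treat one family at a time. Because the index shifts are odd, a row $y$ with parents $y_i$ obeys, outside the defects,

$$y'=G(y)+\eta\sum_iS(y_i)+f(x),\tag{8}$$

where $G(y)=y+(-1)^m\beta y^2-y^3$. The forcing satisfies $|f|\le\delta$ for the clock and $|f-\kappa S(u_m)|\le\delta$ for the data. Equation (8) preserves order, and $-y$ obeys an equation of the same form.

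Call a row *high* where $y\ge\rho$ and *low* where $y\le-\rho$. For $|\lambda|\le\kappa$, let $q(\lambda)$ be the root of $G(q)-r\eta+\lambda=0$. By (3), every real root is below $-\rho$. There is only one, since three real roots would include a positive one. As $|f|\le2\kappa$, there is a constant $t_0$ such that the following rules, and their mirror images, hold on any interval free of defects.

(i) If all parents have been high for a time $t_0$, the row is high.

(ii) A high row stays high as long as one parent is at least $-\theta$.

(iii) As long as one parent is at least $\theta$, a row that has reached $\theta$ stays at least $\theta$, and is high from a time $t_0$ later.

(iv) If $f\ge\lambda+\delta$ for a time $t_0$, then $y\ge q(\lambda)$. If all parents are low and $f\le\lambda-\delta$ for a time $t_0$, then $y\le q(\lambda)$.

Rules (i)–(iii) follow from the three lines of (3), each of which gives $y'\ge\kappa$ in the relevant range of $y$. In (iv), $y$ moves toward $q(\lambda)$ at a speed of at least $\delta$ while it is on the wrong side. The cubic term makes $t_0$ independent of the starting value.

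We next find how fast walls move. Consider the chain

$$z_n'=G(z_n)+r\eta S(z_{n-1})+\lambda,\qquad z_0=\rho\,\mathrm{sgn}\,x,$$

in which the sign of $\beta$ alternates with $n$, and $z_n=q(\lambda)$ for $x\le0$ and $n\ge1$. By comparison with its translates, each $z_n$ is nondecreasing. Its derivative is bounded by a constant $A$ independent of $n$.

Let $T_n^\pm(\lambda)$ be the point where $z_n$ reaches $\theta$, the superscript giving the sign of $\beta$ in the first equation. By (i)–(iii), $z_n$ is low until $T_{n-1}$ and high after $T_n+t_0$. Moreover $\rho/A\le T_n-T_{n-1}\le2t_0$ and $T_n\le nt_0$.

Since $S(z_1)\le S(z_0)$, the chain started one step later is ahead, so that $T_n^\mp\le T_{n+1}^\pm$. Hence

$$|T_n^+-T_n^-|\le2t_0\quad\text{for all }n.\tag{9}$$

This is the cancellation of [4–6], in a form that needs no expansion in $\beta$. Rising and falling walls have the same mean speed, which is why $\kappa$ can be arbitrarily small at fixed asymmetry.

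The speed does respond to $\lambda$. The compressed chain $z_n((1+\delta/A)x)$ is a subsolution for the forcing $\lambda+\delta$. Thus $(1+\delta/A)\,T_n(\lambda+\delta)\le T_n(\lambda)$, and

$$T_n(\lambda)-T_n(\lambda+\delta)\ge n\delta\rho/A^2.\tag{10}$$

We fix $n$ so that the right side is at least $10t_0$, and write $V=T_n^+$ and $d=(n+1)t_0$.

The chain controls the true rows as follows. Let $\lambda=-2\delta$ or $3\delta$. Suppose that all the ancestors $n$ generations back of a row are high on $[x_0,x_1]$, with $x_1-x_0\ge2d$. Suppose also that the row and its nearer ancestors have no defect within $d$ of this interval, and have $f\ge\lambda+\delta$ within $d$ of its ends. Then the row is high on

$$[\,x_0+V(\lambda)+4t_0,\;x_1+V(-\lambda)-4t_0\,].\tag{11}$$

Indeed, all these rows are high on $[x_0+nt_0,x_1]$ by (i). For the row and its nearer ancestors, (iv) gives $y(x_0)\ge q(\lambda)$ and $-y(x_1)\le q(-\lambda)$. Comparison, one generation at a time, yields $y(x)\ge z_n(x-x_0;\lambda)$ on $[x_0,x_0+d]$ and $-y(x)\le z_n(x-x_1;-\lambda)$ on $[x_1,x_1+d]$. Since $z_n$ is low before $T_n-2t_0$ and high after $T_n+t_0$, (11) follows from (9).

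For the clock we use $\lambda=-2\delta$. For the data we may use $\lambda=3\delta$ whenever the corresponding clock rows are high near both ends. This defines four speeds per round trip,

$$v_1=\frac{V(3\delta)+4t_0}{n},\quad v_2=\frac NP\,\frac{V(2\delta)-4t_0}{n},\quad v_3=\frac{V(-2\delta)+4t_0}{n},\quad v_4=\frac NP\,\frac{V(-3\delta)-4t_0}{n}.$$

Set $\gamma=t_0/n$. By (10), for large $L$,

$$0<v_1\le v_2-\gamma,\qquad v_2\le v_3\le v_4-\gamma,\qquad v_4\le t_0.\tag{12}$$

Suppose that the rows with indices in $[m_0-nP,m_0)$ are high on $[x_0,x_1]$. The ancestors used in (11) precede the row by between $nN$ and $nP$. By induction, as long as the hypotheses of (11) hold, row $m_0+\nu N$ is high on

$$\begin{aligned}&[\,x_0+v_3(\nu+2n),\;x_1+v_2\nu\,]&&\text{for the clock},\\&[\,x_0+v_1(\nu+2n),\;x_1+v_4\nu\,]&&\text{for the data}.\end{aligned}\tag{13}$$

Here $\nu$ need not be an integer. Both ends of a data plateau thus gain on the clock edges at a rate of at least $\gamma$, whatever their distance from them.

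We now show that the damage done by defects is repaired. Fix a reference offset $\chi$, and assign to a defect at time $t$ the position $(t-\chi)/\ell$. All values of $x$ used below lie in $[\chi-\ell,\chi+(K+1)\ell]$, so a defect concerns only the rows within $N$ of its position.

Group together successive defects that are less than $10LN$ apart. The *episode* of a group of $j$ defects is the range of indices from $2N$ before the first to $8LN$ after the last. Episodes are disjoint, and each lasts at most $10Lj$ round trips. The first one starts at $m=0$.

Suppose that the rows among the $nP$ indices before an episode are high on $I=[x_0,x_1]$. The time windows $m\ell+I$ of one family are disjoint, so each defect meets at most two of them. We call these rows *spoiled*. Let $Z\subset I$ consist of $x_0$ and of the points at which some row of the episode is in a defect.

By (i) and induction, the rows of the $\nu$-th round trip of the episode are high on $I$ outside $Z+[0,\nu t_0]$. All the rows of the episode are therefore high on $I$ outside one common set of measure at most $CLj^2$. In particular they are all high at some point $x_*\le x_0+CLj^2$. By (ii), an unspoiled row is high on the whole of $[x_*,x_1]$ as soon as *one* of its parents is. So it suffices to find a single unspoiled line of descent from the rows before the episode.

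Such a line exists for every row $m$ of the episode that is at least $3LN$ beyond its last defect. No ancestor of $m$ within $L-1$ generations is spoiled. These ancestors include

$$m-(L-1)N-2ib,\qquad i=0,\dots,L-1,\tag{14}$$

with $b=1$ for the clock and $b=K$ for the data. Since $N=KL$ is odd, these $L$ indices are distinct modulo $N$. At most $2j\le L/2$ rows are spoiled, so one of the $L$ residue classes contains none of them. Following the first parent from that ancestor completes the line.

The plateau is thus fully restored over the last $5LN$ indices of the episode, having lost at most $CLj^2$ at its start.

It remains to control the clock, whose guaranteed plateau in (13) shrinks with time. We do so by an induction that also closes the argument for the data. Set

$$Q=10L+rp,\qquad w=3Qt_0,\qquad W=C_0L^3,\qquad W'=W+2w,$$

$$\Delta=\max(LQ,\,4W'/\gamma),\qquad X=3t_0\Delta+W',$$

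where $C_0$ is a large constant. By (4) we may assume $\ell\ge100X$.

A clock row is *sharp*, with edge $E$, if between its low and high plateaus it is below $\theta$ before $E$, at least $\theta$ from $E$ on, and high from $E+t_0$ on. We say that the system is *ordered at* $(M,\chi)$ if, for the indices in $[M-nP,M)$:

- every clock row is sharp, and high on $[\chi+w,\;\chi+\ell-w]$;
- every data row that opens a domain of $k$ cells is high on $[\chi+3X,\;\chi+k\ell-3X]$.

The written word is ordered at $(0,0)$. Suppose that the system is ordered at $(M,\chi)$, where $M$ is either $0$ or the index produced by the previous step. The coming step involves a time span of at most $4\Delta\tau\le\tau^2$, hence at most $L/4$ defects. Since $\Delta\ge LQ$, there is an index $M'\in[M+\Delta N,M+2\Delta N]$ with no defect within $QN$ of it. We claim that the system is ordered at $M'$.

Between $M$ and $M'$, apply the repair argument in the episodes and (13) outside them. Relative to uniform motion at the speeds in (13), an episode costs at most $CLj^2$ at each end of a plateau. Since $\sum j\le L/4$, the total cost is at most $W$. Row $M+\nu N$ is therefore high on

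$$\begin{aligned}&[\,\chi+w+v_3\nu+W,\;\chi+\ell-w+v_2\nu-W\,]&&\text{for the clock},\\&[\,\chi+3X+v_1\nu+W,\;\chi+k\ell-3X+v_4\nu-W\,]&&\text{for the data}.\end{aligned}\tag{15}$$

For the rows of an episode that are not yet restored, (15) holds outside an exceptional set. The union of these sets over a family has measure at most $W$.

The second line of (15) requires the forcing hypothesis of (11), which we now check. By the first line, the clock rows involved are high on $[\chi+X,\chi+\ell-X]$. This remains true for $N$ indices past the end of each stretch where (13) is used, since those rows are still free of defects. The ends of the data plateaus stay between $2X$ and $4X$ inside the first and last cells of their domain. As $k$ is odd, $u_m(x)=u_{m+k-1}(x-(k-1)\ell)$, so $u_m$ is high near both ends. There $f\ge\kappa-\delta=4\delta$, as required.

The key point is that sharpness, too, is inherited from a single parent. Choose $x_*$ within $W$ of $\chi+\ell/2$ and outside the exceptional sets of the clock. Every clock row from $M$ to $M'$ is then high at $x_*$ and low at $x_*-\ell$. We now call a row spoiled if it has a defect in $[x_*-\ell,x_*]$. Again at most $L/2$ rows are spoiled.

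Let an unspoiled row have a sharp parent with edge $E'$. By the mirror image of (ii), the row stays low until $E'$. It reaches $\theta$ at some later point $E\le x_*$, and by (iii) it is sharp with edge $E$. The other parents play no role. The counting argument of (14) then shows that every row from $M_1=M'-(Q-3L)N$ to $M'$ is sharp. From $M_1+P$ on, the edges satisfy

$$\max_iE_{m-N-2a_i}\le E_m\le\max_iE_{m-N-2a_i}+2t_0,\tag{16}$$

where the upper bound comes from (i).

This recursion aligns the edges. Let $\chi'$ be the latest edge among the rows in $[M_1,M_1+P)$, attained at $m_1$. Given $m\ge m_1+(rp+2)N$, choose $0\le l<N$ with $2l\equiv m-m_1$ modulo $N$. Since $N\le p^{r-1}$, the base-$p$ expansion writes $l$ as a sum of fewer than $rp$ terms taken from $a_2,\dots,a_r$. Also $(m-m_1-2l)/N\ge rp$. Hence $m-m_1$ is a sum of shifts $N+2a_i$, and $m$ descends from $m_1$.

By (16), all the rows in $[M'-(n+1)P,M']$ therefore have their edges in $[\chi',\chi'+2Qt_0]$. The rows in $[M'-nP,M']$ are consequently low on $[x_*-\ell,\chi']$ and high on $[\chi'+w,x_*]$. Together with $u_m(x)=-u_{m+1}(x-\ell)$, this gives the clock condition at $(M',\chi')$.

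For the data, let $\nu=(M'-M)/N\ge\Delta$. The edge of row $M'$ lies between the plateaus guaranteed by (15), so

$$v_2\nu-W'\le\chi'-\chi\le v_3\nu+W'.\tag{17}$$

We now measure the two margins of a data plateau from the new offset. By (12), (15) and (17), each is at most

$$3X-\gamma\nu+2W'\le3X-\gamma\nu/2.\tag{18}$$

The system is thus ordered at $(M',\chi')$, and the induction continues.

Finally, take $\chi_m=\chi$ for $M\le m<M'$. The offset jumps by at most $X\le\ell/100$. In each cell, the margins, the exceptional sets and the defects occupy at most $8X+2W+L\le\ell/10$. Elsewhere $|\zeta_i|<\rho$, so $\Phi$ and $\Psi$ have the correct signs. This proves (5) and the statement for $D=0$.

The lower bound (6) comes from exhibiting a fluctuation that alters the word. Every word other than $(-1)^m$ has a cell with $s_m=-(-1)^m$. The functions $(-1)^m\psi(m\ell+x)$ attached to this cell and its copies form a further family obeying (8). They are low, although the clock pushes them upward.

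Consider the at most $2L$ such rows among the $P$ indices that follow the initial episode. Let $R(t)$ have slope $2r\eta(-1)^m$ during a fixed time $t_*$ at the center of each of these cells, and be constant elsewhere. Consider the event that $B_1$ and $B_2-R$ have no fault before time $2\tau^2$. For $R=0$ this event is symmetric under a change of sign and has probability at least $1/2$. The Cameron–Martin formula and Jensen's inequality then bound its probability from below by

$$\tfrac12\exp\Big(-\frac1{4D}\int\dot R^2\,dt\Big)\ge e^{-CL/D}.\tag{19}$$

On this event the added force is at least as strong as a set of high parents, so each forced row is high for a time $t_*-t_0$. By (i), the rows among the next $nP$ indices are high on a common interval of length at least $t_*-(2n+1)t_0$. If $t_*$ is a large enough constant, the second line of (13) applies and this droplet grows.

There are no further episodes. The calculation leading to (18) shows that, at each later step of the induction, both margins of the droplet shrink by at least $\gamma/2$ per round trip until they reach $3X$. The cell is therefore reversed within $C\ell$ round trips, and $C\ell\tau<\tau^2$ for large $L$. This proves (6). If all $b_i=0$, each data row has the single parent $m-N$. Forcing one row is then enough, and (19) becomes $e^{-C/D}$.

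In conclusion, anti-periodic delayed feedback can protect a pattern against nucleation and diffusion as well as drift, with no external timing. The inversion equalizes the wall speeds, so that an arbitrarily weak coupling to a self-generated square wave pins them. The additional delays let one intact copy repair the others, both for the data and for the edges of the clock. The barrier is then proportional to the number of copies in the loop.

The result has limits. It uses bistable nodes and saturating feedback, neither of which is needed in [4]. The capacity in (7) is sublinear, and we have not optimized the exponents or the constants. The condition $D\ln\tau\le c$ allows exponentially long delays, but leaves open the limit $\tau\to\infty$ at fixed noise.

---

[1] Y. Pomeau, Physica D **23**, 3 (1986).

[2] G. Giacomelli and A. Politi, Phys. Rev. Lett. **76**, 2686 (1996).

[3] G. Giacomelli, F. Marino, M. A. Zaks and S. Yanchuk, Europhys. Lett. **99**, 58005 (2012).

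[4] J. Javaloyes, T. Ackemann and A. Hurtado, Phys. Rev. Lett. **115**, 203901 (2015); arXiv:1503.02830.

[5] M. Nizette, Phys. Rev. E **70**, 056204 (2004).

[6] C. Grotta-Ragazzo, C. P. Malta and K. Pakdaman, J. Dyn. Differ. Equ. **22**, 203 (2010); see also X. Pellegrin *et al.*, arXiv:1203.4115.

[7] F. Marino, G. Giacomelli and S. Barland, Phys. Rev. Lett. **112**, 103901 (2014).

[8] E. R. Koch, T. G. Seidel, S. V. Gurevich and J. Javaloyes, Opt. Lett. **47**, 4343 (2022).

[9] M. Stöhr, E. R. Koch, J. Javaloyes, S. V. Gurevich and M. Wolfrum, arXiv:2308.12091.

[10] B. Romeira *et al.*, Sci. Rep. **6**, 19510 (2016); arXiv:1503.07781.

[11] A. L. Toom, in *Multicomponent Random Systems* (Dekker, New York, 1980), p. 549.

[12] P. Gács, J. Stat. Phys. **103**, 45 (2001).

[13] C. H. Bennett, G. Grinstein, Y. He, C. Jayaprakash and D. Mukamel, Phys. Rev. A **41**, 1932 (1990).

[14] M. P. Zaletel *et al.*, Rev. Mod. Phys. **95**, 031001 (2023).

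[15] C. Stahl, E. Lake and V. Khemani, arXiv:2607.01231.

[16] S. Yanchuk and G. Giacomelli, Phys. Rev. Lett. **112**, 174103 (2014).

[17] D. E. Muller and W. S. Bartky, in *Proceedings of an International Symposium on the Theory of Switching* (Harvard University Press, 1959), p. 204.

[18] D. Dolev, M. Függer, C. Lenzen, M. Perner and U. Schmid, *HEX: Scaling honeycombs is easier than scaling clock trees*, Proc. SPAA (2013).

[19] *Wavefront propagation in a bistable dual-delayed-feedback oscillator: analogy to networks with nonlocal interactions*, arXiv:2512.10733.
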